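# A saddle in a corner: the exact domain of simple dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman and Rom-Kedar modelled collinear triatomic reactions by a quadratic saddle in a wedge with steep walls. They conjectured that the dynamics just above the barrier are simple when the saddle is sufficiently unstable. We prove this conjecture with the optimal bound on the ratio of the eigenvalues. For hard walls we determine all parameters and all energies at which the dynamics are simple. The critical energy is the minimum of an elementary function, and an elliptic triatomic orbit is born there. Transition state theory is shown to fail strictly below the one-impact homoclinic energy. For a strongly unstable saddle the gaps between these three energies are exponentially small, and we find their leading terms.

## 1. Introduction

Transition state theory computes a classical reaction rate as the flux through a surface dividing reactants from products. It is exact when no trajectory crosses that surface twice. For collinear reactions, Pechukas and McLafferty [4] gave a geometric sufficient condition for exactness, based on forces that push trajectories across a family of straight lines. Pechukas and Pollak [5] showed that the theory is exact when the periodic dividing surface is unique. For specific potentials, the energies at which uniqueness and exactness are lost have been located numerically [6, 7, 8].

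Lerman and Rom-Kedar [1] proposed a model in which such questions can be studied analytically. When the unstable direction of the saddle is nearly perpendicular to a wall, they found an energy $h^0$ at which homoclinic orbits with one impact appear, followed by elliptic islands. They proved simple dynamics only when the separatrices leave the reaction region without touching a wall. For separatrices that do reflect, simple dynamics were conjectured on numerical evidence [1, Conjecture 6.5]. Later work justified the hard-wall limit and studied periodic orbits joining the two walls [2], and treated nearly separable impact systems [3]. To our knowledge, the conjecture has remained open.

Here we give a necessary and sufficient condition for simple dynamics in the hard-wall model, with no smallness assumption on the angles or the energy. We also prove the conjecture for smooth walls. The main tool is the momentum tangent to a wall, which reflections from that wall preserve. The use of a monotone momentum is in the spirit of [4], and the decisive role of a second periodic orbit is anticipated by [5]. The new ingredient is a sharp inequality: this momentum increases from one impact to the next, even when it decreases in between, up to the exact energy at which that orbit is born.

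Section 2 recalls the model. Section 3 introduces the critical energies and proves the inequality. Section 4 contains the criteria for simple dynamics, and Section 5 describes how they break down. Section 6 discusses the scope of the results.

## 2. The geometrical model

We use the mass-scaled coordinates $u=(u_1,u_2)$ of [1], aligned with the axes of the saddle. The corner is the wedge
$$\mathcal A=\{\theta\le\arg u\le\theta+\beta\},\qquad 0<\beta<\pi/2,\quad -\pi/2<\theta\le\pi/2,$$
and the saddle $u_s$ lies in its interior. With $q=(x,y)=u-u_s$, the Hamiltonian is
$$H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12\omega^2x^2-\tfrac12\lambda^2y^2+W,\qquad W=V_b(u;\varepsilon)+cV_{far}(u).\tag{2.1}$$
Here $V_b$ is a steep wall potential and $cV_{far}$ is a small correction.

The *limit system* has $W=0$ and elastic reflections at the walls. We study it on the whole wedge. The smooth system is studied, as in [1], on $\mathcal A_L=\mathcal A\cap[-L,L]^2$, which contains $u_s$ in its interior.

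The main case is $-\beta<\theta<0$. The wedge is then $-\ell_--m_-x\le y\le\ell_++m_+x$, where
$$m_+=\tan(\beta+\theta),\qquad m_-=-\tan\theta,\qquad \ell_\pm=m_\pm u_{1,s}\mp u_{2,s}.$$
These four numbers are positive, and $m_+m_-<1$. We put $\delta=\omega/\lambda$.

The map $y\mapsto-y$ exchanges the roles of the walls. In calculations we therefore treat the upper wall, write $m=m_+$, and choose units with $\lambda=\ell_+=1$. Energies are restored by multiplying by $\lambda^2\ell_+^2$.

## 3. The phase-space structure of the limit system

### 3.1 The linear flow and the impacts

Let $-\beta<\theta<0$. An *orbit* is a locally Lipschitz curve in $\mathcal A$, of constant energy $h$, satisfying
$$\ddot x=-\delta^2x+m_+N_++m_-N_-,\qquad \ddot y=y-N_++N_-.\tag{3.1}$$
The $N_\pm$ are nonnegative, locally finite measures supported on the times of contact with the respective walls. At a transversal impact this is the usual reflection law. The definition also covers grazing, sliding and collisions with the vertex. A *flight* is a maximal bounded time interval without contact.

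We use the standard facts that almost every initial condition generates a complete orbit with only transversal impacts, and that the resulting flow preserves Liouville measure (see [10] for background).

Away from the walls, the quantities
$$I=\tfrac12(\dot x^2+\delta^2x^2),\qquad D=\tfrac12(\dot y^2-y^2)=h-I$$
are conserved. The Lyapunov orbit $\gamma_h$ lies on the *dividing line* $y=0$ and has amplitude $A=\sqrt{2h}/\delta$. The branches of its invariant manifolds that start in $\pm y>0$ are denoted by $W^{u,s}_\pm(\gamma_h)$. Note that $D\ge0$ implies $|x|\le A$.

### 3.2 The critical energies

The orbit $\gamma_h$ reaches the line of the upper wall at the energy $h^\gamma_+=\delta^2/(2m^2)$. Next, set
$$Q(x)=\delta^2x^2+m^2(1+mx)^2=2h^0_++K(x-X_0)^2,\tag{3.2}$$
where
$$K=\delta^2+m^4,\qquad h^0_+=\frac{\delta^2m^2}{2K},\qquad X_0=-\frac{m^3}{K},\qquad Y_0=1+mX_0=\frac{\delta^2}{K}.$$
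The energy $h^0_+$ is the one found in [1, Theorem 5.2].

The third energy is defined for $\delta\le m$. Let
$$p=\dot x+m\dot y$$
be the unnormalized momentum tangent to the upper wall. For $\tau>0$ we abbreviate $S=\sinh\tau$, $C=\cosh\tau$, $\sigma=\sin\delta\tau$, $\chi=\cos\delta\tau$, and put
$$R(\tau)=\frac{mS\chi}{\delta C\sigma},\qquad k(\tau)=\frac{m^2S^2-1}{C^2}=m^2-\frac{1+m^2}{C^2}.$$
The function $k$ is increasing. Since $mS>\delta\tau$, we always have $mS>|\sigma|$, and
$$\delta\tau>\pi/2\quad\Longrightarrow\quad mS>1\ \text{ and }\ k(\tau)>0.\tag{3.3}$$
The derivative $R'$ has the sign of $\sin2\delta\tau-\delta\sinh2\tau$, which is negative. So $R$ decreases from $m/\delta^2\ge1/m$ to $-\infty$ on $(0,\pi/\delta)$. Let $J$ be the subinterval on which $mR<1$.

Consider a *brake arc* $x=a\cos\delta t$, $y=b\cosh t$, which starts at rest and reaches the line $y=1+mx$ perpendicularly at time $\tau\in J$. The condition $p(\tau)=0$ reads $\delta a\sigma=mbS$. Hence the end point is
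$$Y(\tau)=\frac1{1-mR(\tau)},\qquad X(\tau)=R(\tau)Y(\tau),$$
and $b=b(\tau)=Y/C$. As $\tau$ runs through $J$, $Y$ decreases from $\infty$ to $0$. The energy $E(\tau)$ of the arc satisfies
$$2E=\delta^2X^2+k(\tau)Y^2=Q(X)-(1+m^2)b^2.\tag{3.4}$$
Explicitly,
$$E(\tau)=\frac{\delta^2\,(m^2\sinh^2\tau-\sin^2\delta\tau)}{2\,(\delta\cosh\tau\sin\delta\tau-m^2\sinh\tau\cos\delta\tau)^2},\tag{3.5}$$
and $J$ is the part of $(0,\pi/\delta)$ where the bracket in the denominator is positive. We define
$$h^*_+=\min_{\tau\in J}E(\tau).$$

This minimum exists. Indeed, $E$ is positive and tends to $h_+^\gamma$ at the right end of $J$. It tends to $\infty$ at the left end. (When $\delta=m$, use $m^2S^2/\sigma^2-1\ge\tau^2/3$ and $1-mR=O(\tau^2)$.) Finally, let $\tau_0$ be defined by $X(\tau_0)=X_0$. Then $E(\tau_0)<h^0_+$ by (3.4). Thus
$$0<h^*_+<h^0_+<h^\gamma_+.$$

For the lower wall we use the same formulas with $m=m_-$ and the factor $\lambda^2\ell_-^2$. **The symbols $h^*$, $h^0$, $h^\gamma$ denote the smaller of the two respective values.** For $h<h^\gamma$, all points of the lower wall with $y\ge0$ satisfy
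$$x\le-\ell_-/m_-<-A.\tag{3.6}$$
Also, all contacts then have $|y|\ge y_{min}$ for some $y_{min}>0$. So an orbit other than $\gamma_h$ can meet the dividing line only transversally.

### 3.3 The tangential momentum

Assume $\delta\le m$. By (3.1),
$$dp=F\,dt+(m+m_-)N_-,\qquad F=my-\delta^2x.$$
On the parts of the walls with $y\ge0$ we have $F\ge F_0:=\delta^2\min(1/m,\ell_-/m_-)>0$. Hence, between two contacts of an orbit that stays in $y>0$,
$$p(t_2)-p(t_1)\ \ge\ F_0\,\mathrm{meas}\{\text{contact times in }[t_1,t_2]\}+\sum_{\text{flights}}\Delta p,\tag{3.7}$$
where $\Delta p$ is the change of $p$ during a flight.

**Lemma 3.1.** *Let $0<h<h^0$. Suppose an orbit enters $y>0$, either across the dividing line or along $W^u_+(\gamma_h)$. Then its first contact is with the upper wall, and there*
$$p\ \ge\ my-\sqrt{2h-\delta^2x^2}\ \ge\ \frac{Q(x)-2h}{2my}>0.\tag{3.8}$$
*If this stay in $y>0$ ends on the dividing line or in convergence to $\gamma_h$, it contains a flight with $\Delta p<0$.*

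**Proof.** Before any contact, $D\ge0$ and $\dot y\ge y$. So $y$ grows while $|x|\le A$, and a contact must occur. By (3.6) it is with the upper wall. Since $\dot x^2\le2h-\delta^2x^2$, (3.8) follows from (3.2). If the stay ends as stated, time reversal gives $p<0$ at the last contact. Now apply (3.7). ∎

The next lemma is the main inequality. It shows that no flight can lower $p$ when $h<h^*$.

**Lemma 3.2.** *Consider a solution of the linear system of energy $h>0$,*
$$x=a\cos\delta t+a_1\sin\delta t,\qquad y=b\cosh t+b_1\sinh t,\qquad |t|\le\tau,\tag{3.9}$$
*with $b>0$. Suppose that each end point satisfies $y-mx\ge1$ or $x\le-A$, and that $\Delta p=p(\tau)-p(-\tau)\le0$. Then there are $w\ge1$ and $\tau'\in J$ with*
$$\tau'\le\tau,\qquad h\ge w^2E(\tau'),\qquad b\cosh\tau\le wY(\tau').$$
*In particular, $h\ge h^*_+$.*

**Proof.** Let $(x_1,y_1)$ and $(x_2,y_2)$ be the initial and final points. Their midpoint is $(\bar x,bC)$, where $\bar x=a\chi$. Put $M=mS$ and $\tilde b=\delta a\sigma/M$. Since $\Delta p=2(Mb-\delta a\sigma)$, we have $\tilde b\ge b>0$. In particular $a\sigma>0$, and $\bar x/(\tilde bC)=R(\tau)$. From $2h=\delta^2a^2-b^2+\delta^2a_1^2+b_1^2$ we obtain
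$$2h-\delta^2a_1^2\ \ge\ \delta^2a^2-\tilde b^2=\delta^2\bar x^2+k(\tau)(\tilde bC)^2=\tilde b^2\Big(\frac{M^2}{\sigma^2}-1\Big)>0.\tag{3.10}$$

It suffices to find a point $(\xi,\eta)$ with
$$\eta\ge bC,\qquad \eta-m\xi\ge1,\qquad \xi/\eta\ge R(\tau),\qquad 2h\ge\delta^2\xi^2+k(\tau)\eta^2.\tag{3.11}$$
Indeed, put $w=\eta-m\xi$. Then $(\xi,\eta)=w\,(X(\tau'),Y(\tau'))$ for a unique $\tau'\in J$. If $\tau\ge\pi/\delta$, then $\tau'\le\tau$ trivially. Otherwise this follows from $R(\tau')\ge R(\tau)$. Since $k$ increases, (3.4) gives $h\ge w^2E(\tau')$.

*Case 1: both ends satisfy $y-mx\ge1$.* Then so does the midpoint. By (3.10), the point $(\bar x,\tilde bC)$ satisfies (3.11).

*Case 2: one end satisfies $x\le-A$.* Time reversal preserves $a$, $b$ and $\Delta p$, so we may assume $x_1\le-A$. By (3.10), $|a_1|<A$, so $\bar x=x_1+a_1\sigma<0$. Thus $\sigma\chi<0$ and $\delta\tau>\pi/2$. By (3.3), $M>1$ and $k(\tau)>0$. Now (3.10) gives $\bar x>-A$. Therefore $x_2>\bar x>-A$, and the final point must satisfy $y_2-mx_2\ge1$.

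We have
$$b^2-b_1^2=-2D=\dot x_1^2+\delta^2x_1^2-2h\ge\dot x_1^2.$$
Call this quantity $\rho^2$, with $|\dot x_1|\le\rho\le\tilde b$. Since $\dot x_1-\dot x_2=2M\tilde b$, we get $-\dot x_2\ge2M\tilde b-\rho>0$. Hence
$$2h=\delta^2x_2^2+\dot x_2^2-\rho^2\ \ge\ \delta^2x_2^2+4M\tilde b\,(M\tilde b-\rho).$$
Write $\rho=2s\tilde b/(1+s^2)$ with $0\le s\le1$, and choose
$$\xi=x_2,\qquad \eta=\frac{2\tilde bC}{1+s^2}=\Big(\tilde b+\sqrt{\tilde b^2-\rho^2}\Big)C.$$
Then $\eta\ge(b+|b_1|)C\ge y_2$, which gives the first two conditions in (3.11). The third follows from $x_2>\bar x$, $\bar x<0$ and $\eta\ge\tilde bC$. The fourth follows from the identity
$$4M\tilde b\,(M\tilde b-\rho)-k(\tau)\eta^2=\frac{\eta^2}{C^2}\Big[(1+s^2)(Ms-1)^2+s^2(M^2-1)\Big],$$
whose right side is nonnegative. ∎

By (3.6), for $h<h^\gamma$ every flight in $y>0$ has $b>0$ and satisfies the end point hypothesis.

## 4. Criteria for simple dynamics

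### 4.1 The limit system

We call an energy level $h>0$ *simple* if it has the following properties.

- **(S1)** No orbit crosses the dividing line twice, so transition state theory is exact.
- **(S2)** The only bounded orbit is $\gamma_h$. In particular, there are no homoclinic orbits.
- **(S3)** Every orbit tends, in each direction of time, either to $\gamma_h$ or to infinity.

These properties concern the whole level. The notion used in [1] concerns the separatrices and asks for a monotone sequence of reflection points. It is treated in Proposition 4.2 and Theorem 4.3.

**Theorem 4.1 (Simple Dynamics: the exact criterion).** *A level $h>0$ of the limit system is simple if and only if*
$$-\beta<\theta<0,\qquad \frac\omega\lambda\le\min\{\tan(\beta+\theta),\,-\tan\theta\},\qquad h<h^*.$$
*On a simple level, every orbit of $W^{u,s}_\pm(\gamma_h)$ stays in $\pm y>0$ and escapes to infinity.*

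**Proof.** Assume first that the three conditions hold.

1\. *No return.* By Lemma 3.2, every flight in $y>0$ has $\Delta p>0$. By Lemma 3.1, an orbit that enters $y>0$, across the dividing line or from $\gamma_h$, can neither return to that line nor converge to $\gamma_h$. The same holds in $y<0$. This proves (S1). It also shows that (S3) implies (S2) and the last assertion.

2\. *Escape.* By step 1, symmetry and time reversal, it suffices to prove (S3) for a forward semi-orbit in $y>0$. If its contacts cease, then $x$ is bounded and so is $y\le1+mx$. Hence $y$ is a multiple of $e^{-t}$, and the orbit tends to $\gamma_h$. Otherwise, by (3.7), $p$ has a finite or infinite limit along the contact times.

Suppose the limit is $+\infty$. Since $p^2\le(1+m^2)(2h+y^2)$, we have $y\to\infty$ along the contact times. So all late contacts are with the upper wall. A flight leaving this wall starts with $\dot y\le m\dot x$, that is, with $\dot x\ge p/(1+m^2)$. Throughout the flight, with this initial value of $p$,
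$$y^2\ge2I-2h\ge\frac{p^2}{(1+m^2)^2}-2h.$$
Thus $y\to\infty$.

Suppose the limit is finite. By (3.7), the contact times have finite measure and $\sum\Delta p<\infty$. Fix a disc in the configuration plane. The flights that meet it have uniformly bounded $I$, hence uniformly bounded $x$, $y$ and $b$.

In such a flight, replace $b$ by $b-\zeta/C$ and multiply the solution by $(1-\zeta)^{-1}$, where $0<\zeta<\min(1,y_{min})$. The new energy lies between $h$ and $(h+\zeta b)/(1-\zeta)^2$. It is below $h^*$ for a small $\zeta$ independent of the flight. Ends on the upper wall still satisfy $y-mx=1$, and ends on the lower wall still satisfy (3.6). Lemma 3.2 shows that the new solution has $\Delta p>0$. For the original flight this means
$$\Delta p>2m\zeta\tanh\tau.$$
So these flights have finite total duration, and the orbit spends a finite time in every disc. Its speed is locally bounded, so it tends to infinity.

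3\. *Necessity of the first two conditions.* The Hill region satisfies $\delta|x|\le|y|+\sqrt{2h}$. If $\theta\ge0$, then $y$ is bounded below on $\mathcal A$, so the half $y\le0$ of the Hill region is bounded. If $\beta+\theta\le0$, the half $y\ge0$ is bounded. If $-\beta<\theta<0$ and $\delta>m_\pm$, the half $\pm y\ge0$ is bounded. In each case almost every orbit entering that half leaves it again, by Poincaré recurrence. So (S1) fails.

4\. *Necessity of the energy bound.* Let $h\ge h^*$, and say $h^*=h^*_+=E(\tau_*)$. Choose $\tau\in J$ with $\tau\le\tau_*$ and $E(\tau)=h$. Along this brake arc $x$ decreases and $y$ increases, so it does not meet the upper wall before time $\tau$.

Moreover, $x\ge X(\tau)\ge X(\tau_*)$ on the arc. If $X(\tau_*)<0$, then (3.3) and (3.4) give $\delta^2X(\tau_*)^2<2h^*<2h^\gamma_-$. So in all cases the arc misses the lower wall. After the perpendicular impact it retraces itself. It is thus a periodic orbit in $y>0$, and (S2) fails. ∎

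Near the barrier the escape is monotone, with an explicit bound on the energy.

**Proposition 4.2 (Monotone escape).** *Let $-\beta<\theta<0$, $\delta\le m_+$, $0\le h<h^\gamma$ and*
$$\sqrt{2h}<\frac{\lambda\ell_+m_+}{\sqrt{1+m_+^2}+\sqrt{1+m_+^4/\delta^2}}.$$
*Then each orbit of $W^u_+(\gamma_h)$ stays in $y>0$ and meets only the upper wall. After its first contact, $x+m_+y$ increases at least linearly. In particular, its reflection points move monotonically outward. The corresponding statements hold for the other three branches.*

**Proof.** As in Lemma 3.1, the first contact is with the upper wall and has $\dot y\ge y$ and $I\le h$. By the Cauchy–Schwarz inequality, at this contact
$$p\ge m+m^2x-|\dot x|\ge m-\sqrt{2h}\sqrt{1+m^4/\delta^2}>\sqrt{2h(1+m^2)}.$$
As long as $p>\sqrt{2h(1+m^2)}$, we have $|\dot q|^2>2h$. Hence $y>\delta|x|$ and $F\ge\delta(y-\delta x)>0$. So $p$, which is the derivative of $x+my$, increases for all later times.

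Finally, $x+my>-A$ at the first contact. Since $m_+m_-<1$, we have $x+my\le-\ell_-/m_-<-A$ on the part of the lower wall with $y\ge0$. So that wall is never reached. ∎

### 4.2 The smooth system

We assume the following as $(\varepsilon,c)\to0$.

- **(W1)** $W\to0$ in $C^3$ on compact subsets of $\mathcal A_L$ that avoid the walls.
- **(W2)** For each fixed vector $e$ in the open wedge, $W\ge-o(1)$ and $e\cdot\nabla W\le o(1)$. These bounds are uniform in $\mathcal A_L$ outside any fixed neighbourhood of the vertex.
- **(W3)** The total potential on the walls of $\mathcal A_L$ exceeds a positive constant.

Condition (W3) is the confinement assumption of [1]. The exponential and power-law walls of [1] satisfy (W1) and (W2), since they are sums of positive decreasing functions of the distances to the two walls.

The general billiard-like potentials of [9] satisfy them too. Near a wall, such a potential is a decreasing function of a pattern function whose limiting gradient on the wall is an inward normal. Thus $e\cdot\nabla V_b\le0$ in a fixed boundary layer, and $V_b$ is $C^1$-small outside that layer. A term $cV_{far}$ with $V_{far}$ bounded in $C^3$ preserves both conditions.

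We measure $h$ from the energy of the perturbed saddle. The next theorem proves Conjecture 6.5 of [1].

**Theorem 4.3 (Simple Dynamics: smooth case).** *Assume (W1)–(W3), $-\beta<\theta<0$ and $\omega/\lambda<\min(m_+,m_-)$. Fix $\mu$ strictly between these last two numbers. For all sufficiently small $h\ge0$, $\varepsilon$ and $|c|$, every orbit of $W^u_\pm(\gamma_h)$ leaves $\mathcal A_L$ through the channel $\pm y>0$.*

*From the time it leaves a small fixed box around the saddle until this exit, it stays in $\pm y>0$, and $x\pm\mu y$ increases at a rate bounded away from zero. The same holds for $W^s_\pm(\gamma_h)$ in backward time. In particular, $\mathcal A_L$ contains no orbit homoclinic to $\gamma_h$.*

**Proof.** Fix a small box $\{|y|\le y_*,\ \delta|x|\le2y_*\}$ in the interior of $\mathcal A_L$. By (W1) and the continuous dependence of local unstable manifolds, the orbits of $W^u_+(\gamma_h)$ leave it through $y=y_*$. At that moment $(x,\dot x,\dot y)$ is uniformly close to $(0,0,y_*)$.

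Put $e=(1,\mu)$, $p_e=e\cdot\dot q$ and $p_0=\mu y_*/2$. On leaving the box, $p_e>p_0$ and $e\cdot q>0$. At the vertex, $e\cdot q=-e\cdot u_s<0$, because $e$ and $u_s$ lie in a wedge of acute angle. Hence (W2) applies throughout $\{e\cdot q\ge0\}$.

As long as $p_e\ge p_0$, the orbit remains in this half-plane. For small $h$, $\varepsilon$ and $c$ it then satisfies
$$y^2-\delta^2x^2=|\dot q|^2+2W-2h\ \ge\ \nu^2,\qquad \nu:=\frac{p_0}{\sqrt{2(1+\mu^2)}}.$$
Therefore $y\ge\max(\nu,\delta|x|)$, and
$$\dot p_e=\mu y-\delta^2x-e\cdot\nabla W\ \ge\ (\mu-\delta)\nu-o(1)>0.$$
So $p_e>p_0$ for as long as the orbit is in $\mathcal A_L$. Since $e\cdot q$ is bounded there, the orbit exits in bounded time. By (W3) it cannot exit through a wall. The other branches follow by symmetry and time reversal. ∎

The constant $\min(m_+,m_-)$ is the best one that is independent of $L$. Indeed, Theorems 6.2 and 6.3 of [1] show that, for small $h$, $\varepsilon$ and $c$, the branches cannot exit through their own channels when $\omega/\lambda>\delta_c^\pm(L)$. The explicit values $\delta_c^\pm(L)$ given there tend to $m_\pm$ as $L\to\infty$.

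## 5. The onset of complicated dynamics

In this section we consider the limit system with $-\beta<\theta<0$.

### 5.1 Stable triatomic motion

**Theorem 5.1 (Complicated Dynamics: elliptic orbits).** *Let $\delta\le\min(m_+,m_-)$. For every $h>h^*$ sufficiently close to $h^*$, there are an elliptic and a hyperbolic periodic orbit, each with one impact per period. For almost every such $h$, the elliptic orbit is orbitally stable in its energy level.*

**Proof.** Say $h^*=h^*_+=E(\tau_*)$. As in step 4 above, the brake arcs with $\tau$ near $\tau_*$ are periodic orbits. The Appendix shows that the linearized return map of such an orbit has trace
$$2\,\frac{1+f(\tau)E'(\tau)}{1-f(\tau)E'(\tau)},\tag{5.1}$$
where $f$ is analytic and $f(\tau_*)\ne0$.

The function $E$ is analytic and nonconstant. So for $h$ slightly above $h^*$, the equation $E(\tau)=h$ has one root on each side of $\tau_*$ and close to it. At these roots $E'$ is small and takes opposite signs. One trace is thus slightly below $2$ and the other slightly above.

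The rotation number of the elliptic orbit is analytic and nonconstant in $h$, so it is Diophantine for almost every $h$. An elliptic fixed point of an analytic area-preserving map with Diophantine rotation number is stable [11]. ∎

### 5.2 Homoclinic orbits at arbitrary angles

The next result uses the construction of [1, Theorem 5.2]. When the angle is not small, one must also exclude further impacts.

**Theorem 5.2 (Complicated Dynamics: homoclinic orbits).** *If $\delta\le4$, then $\gamma_h$ has a transverse homoclinic orbit for every $h\in(h^0,h^\gamma)$.*

**Proof.** Say $h^0=h^0_+$. Let $X$ be the smaller root of $Q(X)=2h$, and put $Y=1+mX$. Since $Q(-1/m)=2h^\gamma_+$, we have $-1/m<X<X_0$ and $0<Y<Y_0$.

Start at $(X,Y)$ with the velocity $(mY,-Y)$, which is perpendicular to the wall. The linear solution is
$$y=Ye^{-t},\qquad x=A\cos(\delta t-\psi),\qquad \pi/2<\psi<\pi.$$
For $0<t\le\pi/\delta$ we have $x\ge X$, so $y<1+mx$. For $t\ge\pi/\delta$ we have $y\le Ye^{-\pi/4}<Y/2$, whereas
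$$1+mx\ \ge\ 1-mA=Y-\frac{m^3Y^2}{\delta^2(A+|X|)}\ \ge\ \frac Y2.$$
The last inequality uses $Y/|X|\le Y_0/|X_0|=\delta^2/m^3$. The lower wall is missed by (3.6). So this solution converges to $\gamma_h$ without further contact. Together with its time reversal it forms a homoclinic orbit.

Use $(x,p)$ as coordinates on the wall section. Near $(X,0)$, the trace of $W^u_+$ is $p=m(1+mx)-\sqrt{2h-\delta^2x^2}$, and the trace of $W^s_+$ is its image under $p\mapsto-p$. Their slopes at $X$ are $\pm Q'(X)/(2mY)\ne0$, so they cross transversally. ∎

By [2, Theorem 1], a finite orbit segment with transversal impacts is $C^r$-approximated by the flow with steep walls, provided these satisfy Conditions I–V of [2] and the energy is below the wall height. So at a fixed energy the elliptic, hyperbolic and transverse homoclinic orbits above persist for small $\varepsilon$ and $c$.

### 5.3 The first recrossing

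Let $h^{rec}$ be the infimum of the energies at which some orbit crosses the dividing line twice. The proof below gives the same conclusions if one requires a set of such orbits of positive measure.

**Theorem 5.3 (Breakdown of transition state theory).** *Let $\delta\le\min(m_+,m_-)$. Then*
$$h^*\le h^{rec}<h^0.$$
*As $\delta\to0$ with $\beta$, $\theta$ and $u_s$ fixed,*
$$h^*=\min_\pm\big\{h^0_\pm-(1+o(1))\Lambda_\pm\big\},\qquad h^{rec}=\min_\pm\big\{h^0_\pm-(\tfrac12+o(1))\Lambda_\pm\big\},$$
*where*
$$\Lambda_\pm=2\lambda^2\ell_\pm^2\,\frac{1+m_\pm^2}{m_\pm^8}\,e^{2/m_\pm^2}\,\delta^4e^{-2\pi/\delta}.$$

**Proof.** The inequality $h^*\le h^{rec}$ follows from Theorem 4.1. Write $\Lambda=\Lambda_+$ and $\bar\tau=\pi/\delta-1/m^2$. As $\delta\to0$,
$$\Lambda=(2+o(1))(1+m^2)Y_0^2e^{-2\bar\tau}=o(Y_0^2).\tag{5.2}$$

1\. *Asymptotics of $h^*$.* For small $\delta$ we have $mR(\pi/4\delta)>1$, so every $\tau\in J$ exceeds $\pi/4\delta$. Suppose $E(\tau)<h^0_+$. By (3.2) and (3.4), $K(X-X_0)^2<(1+m^2)Y^2/C^2$. Hence $Y_0/Y=1+O(1/C)=1+o(1)$. On the other hand,
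$$\frac{Y_0}{Y}=\frac{\delta^2-m^2\delta\tanh\tau\cot\delta\tau}{K}.$$
It follows that $\delta\cot\delta\tau\to-m^2$. Thus, uniformly over all $\tau\in J$ with $E(\tau)<h^0_+$,
$$\tau=\bar\tau+o(1),\qquad (1+m^2)\,b(\tau)^2=(2+o(1))\Lambda.\tag{5.3}$$
By (3.4), $h^0_+-E\le\frac12(1+m^2)b^2$, with equality at $\tau_0$. This proves the formula for $h^*$.

2\. *Recrossing below $h^0$.* In this step $\delta$ need not be small. For $\pi/2<\delta\tau<\pi$, take the arc $x=a\cos\delta t$, $y=b\cosh t$, $|t|\le\tau$, whose ends lie at $(X_0,Y_0)$. Its final velocity is $Y_0(-z,T)$, where
$$z=\frac{m^3}{\delta}\,|\tan\delta\tau|,\qquad T=\tanh\tau.$$
Reflection replaces $\dot y$ by $\big(2m\dot x+(m^2-1)\dot y\big)/(1+m^2)$. So the reflected orbit has $\dot y+y<0$ exactly when
$$z>z_1:=\frac{m^2(1+T)+1-T}{2m}.$$
On our interval $z$ runs from $\infty$ to $0$. Let $\tau_1$ be the first root of $z=z_1$. At $\tau_1$ put $g=(1+m^2)(1-T)/(2m)$. By (3.3), $0<g<m/2$. Since $z_1^2+T^2-1=(m-g)^2$, the energy of this arc is
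$$h^1_+=h^0_+-\tfrac12\,g(2m-g)Y_0^2<h^0_+.$$

Define $h^1_-$ in the same way, and say $h^1_+\le h^1_-$. For $\tau$ slightly below $\tau_1$, the energy is close to $h^1_+$, and so it is below $h^0$. The arc meets the upper wall only at its ends. It misses the lower wall because $x\ge X_0>-A$.

After the final reflection, $\dot y+y<0$. While this holds and $y>0$, we have $D>0$, so the lower wall is out of reach. Then (3.1) gives $d(\dot y+y)\le(\dot y+y)\,dt$. Hence $\dot y$ stays below a negative constant, and the orbit reaches $y=0$ regardless of further impacts. The same holds in backward time. These conditions are open, so a set of orbits of positive measure crosses twice. Thus $h^{rec}\le\min_\pm h^1_\pm<h^0$.

As $\delta\to0$ we have $z_1\to m$, so $\tau_1=\bar\tau+o(1)$. By (5.2), $h^0_+-h^1_+=(\frac12+o(1))\Lambda$.

3\. *The matching lower bound.* Fix $\kappa>1/2$. Suppose that, for arbitrarily small $\delta$, some orbit crosses twice at an energy satisfying $h\le h^0_\pm-\kappa\Lambda_\pm$ for both signs. Say its excursion lies in $y>0$. By Lemma 3.1 it contains a flight with $\Delta p\le0$.

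Apply Lemma 3.2 to any such flight. We get $E(\tau')<h^0_+$ and $w^2\le h^0_+/h^*_+=1+o(1)$. By (5.3),
$$\tau\ge\bar\tau-o(1),\qquad (1+m^2)b^2\le(2+o(1))\Lambda.\tag{5.4}$$
These flights are long, so there is a first one. By (3.7), (3.8) and (3.2), at its start
$$p\ \ge\ \inf_{y>0}\frac{2\kappa\Lambda+K(y-Y_0)^2/m^2}{2my}=(\kappa+o(1))\frac{\Lambda}{mY_0},\tag{5.5}$$
where we used $\Lambda=o(Y_0^2)$.

We now bound the same $p$ from above. At the start of this flight,
$$\dot x^2+\delta^2x^2=2h-2D\le2h+b^2.$$
The gap $h^\gamma_--h^0_-$ is of order $\delta^4$, while $b^2$ is exponentially small. So the flight starts on the upper wall.

Put $r=y+\dot y=(b+b_1)e^{-\tau}$ at the start. Both ends have $y>0$, so $|b_1|<b\coth\tau$. By (5.4), $r^2=o(\Lambda)$. Substituting $\dot x=my+(p-mr)$ in the energy relation gives
$$2my\,(p-mr)\le-2D-(Q(x)-2h).$$
Since $2yr=r^2-2D$ and $-2D\le b^2$, this yields
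$$2myp\ \le\ (1+m^2)b^2+m^2r^2-(Q(x)-2h)\ \le\ (2-2\kappa+o(1))\Lambda-K(x-X_0)^2.$$
As $p>0$, we get $x-X_0=O(\sqrt\Lambda)$, and so $y=(1+o(1))Y_0$. Therefore $p\le(1-\kappa+o(1))\Lambda/(mY_0)$. This contradicts (5.5), because $\kappa>1/2$. ∎

## 6. Discussion

In the hard-wall model, a window of simple dynamics exists exactly when the two walls slope in opposite directions and $\omega/\lambda$ does not exceed either slope. For a symmetric reaction, $\theta=-\beta/2$, this reads $\omega/\lambda\le\tan(\beta/2)$, and the right side depends only on the masses. In the nearly perpendicular regime of [1], where a slope tends to zero at fixed $\omega/\lambda$, no positive level is simple.

When the window exists, it ends at $h^*$ with the birth of an elliptic and a hyperbolic brake orbit. Both stable triatomic motion and recrossing begin below the one-impact homoclinic energy $h^0$. For small $\omega/\lambda$, Theorem 5.3 gives $h^*<h^{rec}<h^0$. There is then an interval of energies on which stable triatomic states exist and transition state theory is still exact.

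The sharp energy thresholds concern hard walls and a potential that is quadratic on the whole wedge. A large far-field term can change them. For smooth walls we have proved simple dynamics only near the barrier energy, which is the range of the conjecture. For general $\omega/\lambda\le\min(m_+,m_-)$, the exact position of $h^{rec}$ in $[h^*,h^0)$ remains open.

## Appendix: The multipliers of the brake orbits

We derive (5.1). A flight (3.9) near a brake orbit has both ends on the upper wall if and only if
$$bC-ma\chi=1,\qquad a_1=\xi/\sigma,\qquad b_1=m\xi/S$$
for some $\xi$. Its energy satisfies $2h=\delta^2a^2-b^2+O(\xi^2)$. Since $a>0$ and $bS+m\delta a\sigma>0$, these relations determine $a$ and $\tau$ as analytic functions of $(b,h,\xi)$.

At $\xi=0$ define $Z(b,h)=a\chi$, $\Pi(b,h)=mbS-\delta a\sigma$ and $G=\delta\cot\delta\tau+m^2\coth\tau$. The end data of the flight are
$$x(\pm\tau)=Z\pm\xi+O(\xi^2),\qquad p(\pm\tau)=G\xi\pm\Pi+O(\xi^2).$$
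Reflection preserves $(x,p)$, and brake orbits correspond to $\xi=\Pi=0$. The linearized return map at fixed $h$ is therefore
$$\begin{pmatrix}Z_b&1\\ \Pi_b&G\end{pmatrix}\begin{pmatrix}Z_b&-1\\ -\Pi_b&G\end{pmatrix}^{-1},\qquad\text{with trace}\quad 2\,\frac{GZ_b+\Pi_b}{GZ_b-\Pi_b}.$$
Differentiating $\Pi(b(\tau),E(\tau))=0$ gives $\Pi_b=-\Pi_hE'/b'$, where $b'<0$. This is (5.1) with $f=-\Pi_h/(b'GZ_b)$. It remains to check that $\Pi_h$, $G$ and $Z_b$ do not vanish at $\tau_*$.

In the coordinates $(a,\tau)$ we have $\partial_a\Pi=-\delta\sigma(1-mR)\ne0$, so $d\Pi\ne0$. At $\tau_*$ we have $\Pi_b=0$, and hence $\Pi_h\ne0$.

Next, $G=0$ is equivalent to $R=X_0/Y_0$, that is, to $\tau=\tau_0$. By (3.2) and (3.4), $E'(\tau_0)=-(1+m^2)bb'>0$. So $\tau_*\ne\tau_0$.

Finally, differentiate the constraints at fixed $h$ and use $\delta a\sigma=mbS$. This gives
$$Z_b=\frac{\delta m^2SC+\sigma\chi}{\delta m(1+m^2)S}.$$
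It is positive if $\sigma\chi\ge0$. Otherwise $\delta\tau>\pi/2$, and $\delta m^2SC\ge\frac23(\delta\tau)^3>1$. So $Z_b>0$ in this case too.
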